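\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kk}{\mathrm k}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Radicals of ideals of irreducible curves]{Regularity of radicals of ideals supported on irreducible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that passing to the radical can raise the regularity of a Cohen--Macaulay ideal by an arbitrary amount, even when the radical defines a smooth connected curve in $\PP^4$. We also prove that it cannot double the regularity of an ideal supported on an irreducible curve.
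\end{abstract}

\maketitle

\section{Introduction}

Ravi \cite{R} compared the Castelnuovo--Mumford regularity of a homogeneous ideal $I$ with that of its radical. He proved that $\reg(\sqrt I)\le \reg(I)$ for monomial ideals, for ideals with Buchsbaum quotient, and, under additional hypotheses, for ideals supported on a smooth curve in $\PP^3$. Chardin and D'Cruz \cite{CD} showed that the inequality is false in general. The case of smooth curves remained undecided, and it is recorded as an open question by Migliore \cite[Section 7]{M}.

\begin{ques}\label{ques}
Let $I$ be a homogeneous ideal of $S=\kk[x_0,\ldots,x_n]$, where $\kk$ is an algebraically closed field. Assume that $\sqrt I$ defines a smooth connected curve in $\PP^n$. Is it true that
$$\reg(\sqrt I)\le \reg(I)\,?$$
\end{ques}

The examples in \cite{CD} include complete intersection curves in $\PP^3$ for which $\reg(\sqrt I)$ grows quadratically in $\reg(I)$; see also \cite[Example 7.1]{M}. These curves are reducible. In the positive direction, Constantinescu, Kahle and Varbaro \cite[Section 3]{CKV} proved the inequality whenever $\sqrt I$ is a monomial ideal. We answer Question \ref{ques} in the negative, in every characteristic and already for arithmetically Cohen--Macaulay double curves.

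\begin{thm}\label{thm_example}
For every integer $d\ge 1$ there is a homogeneous ideal $I$ of $S=\kk[x_0,\ldots,x_4]$ such that $S/I$ is Cohen--Macaulay, $I$ defines a double structure on a smooth connected curve in $\PP^4$, and
$$\reg(I)=5d-2,\qquad \reg(\sqrt I)=6d-3.$$
\end{thm}

The proof starts from a double structure on a rational quintic. The two curves have the same regularity, but it is attained by the first local cohomology module for the quintic and by the second for its double. Substituting general forms for the variables turns this into a strict inequality. Our second result shows that the quadratic growth found by Chardin and D'Cruz cannot occur on an irreducible curve, whatever its singularities, the multiplicity of the structure, or the number of variables.

\begin{thm}\label{thm_bound}
Let $I$ be a nonzero homogeneous ideal of $S=\kk[x_0,\ldots,x_n]$ such that $\sqrt I$ defines an irreducible curve in $\PP^n$. Then
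$$\reg(\sqrt I)\le \max\{\reg(I),\ 2\reg(I)-3\}.$$
\end{thm}

\section{Local cohomology, substitutions and duality on curves}

This section collects the tools used in the two proofs. Our references for local cohomology and duality are \cite{BH, E, H}.

From now on $\kk$ is an algebraically closed field of any characteristic, $S=\kk[x_0,\ldots,x_n]$ is standard graded with $n\ge 2$, and $\m=(x_0,\ldots,x_n)$.

\subsection{Regularity and local cohomology}
For a finitely generated graded $S$-module $M$, put
$$a_i(M)=\sup\{j\mid H^i_\m(M)_j\neq 0\},$$
which is $-\infty$ when $H^i_\m(M)=0$. The regularity of a nonzero proper homogeneous ideal $I$ is
\begin{equation}\label{eq_reg}
\reg(I)=\max\{a_i(S/I)+i+1\mid i\ge 0\}.
\end{equation}
If $X=\Proj S/I$, then for every integer $j$,
\begin{equation}\label{eq_sheaf}
\begin{aligned}
H^1_\m(S/I)_j&\cong \operatorname{coker}\big(S_j\to H^0(X,\cO_X(j))\big),\\
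H^2_\m(S/I)_j&\cong H^1(X,\cO_X(j)).
\end{aligned}
\end{equation}

\begin{rem}\label{rem_integral}
Let $P$ be the homogeneous prime ideal of an integral curve $C$. Then $H^0_\m(S/P)=0$. Since $H^0(C,\cO_C)=\kk$ and $H^0(C,\cO_C(j))=0$ for $j<0$, we also have $H^1_\m(S/P)_j=0$ for all $j\le 0$.
\end{rem}

\subsection{Substitution of forms for the variables}
Let $f=(f_0,\ldots,f_n)$ be a sequence of forms of degree $d\ge 1$ with no common zero in $\PP^n$. Let $\varphi\colon S\to S$ be the $\kk$-algebra map with $\varphi(x_i)=f_i$. For a homogeneous ideal $J$ we write $J_f=\varphi(J)S$. The next two lemmas are standard applications of flatness and of a Bertini-type dimension count.

\begin{lem}\label{lem_substitution}
Let $J$ be a proper homogeneous ideal and let $i\ge 0$. Then
$$a_i(S/J_f)=d\,a_i(S/J)+(n+1)(d-1).$$
If $H^i_\m(S/J)$ vanishes in all degrees $j\le 0$, then so does $H^i_\m(S/J_f)$. If $J$ has height $c$, then $\deg (S/J_f)=d^c\deg (S/J)$.
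\end{lem}

\begin{proof}
The forms $f_0,\ldots,f_n$ are a regular sequence. Hence $S$ is a free module over itself through $\varphi$, with a homogeneous basis lifting a basis of $S/(f_0,\ldots,f_n)$. The degrees of the basis elements are counted by the polynomial $(1+z+\cdots+z^{d-1})^{n+1}$. Since $\varphi(\m)S$ is $\m$-primary, flat base change gives
$$H^i_\m(S/J_f)\cong H^i_\m(S/J)\otimes_{\varphi}S.$$
Here a class of degree $j$ tensored with a basis element of degree $e$ has degree $dj+e$. The least and greatest values of $e$ are $0$ and $(n+1)(d-1)$, which gives the first two assertions. The third follows from the identity of Hilbert series
$$H_{S/J_f}(z)=H_{S/J}(z^d)\,(1+z+\cdots+z^{d-1})^{n+1}.\qedhere$$
\end{proof}

\begin{lem}\label{lem_smooth}
Let $P$ be the homogeneous prime ideal of a smooth connected curve in $\PP^n$. For general $f\in (S_d)^{n+1}$, the forms $f_i$ have no common zero, and $P_f$ is the homogeneous prime ideal of a smooth connected curve.
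\end{lem}

\begin{proof}
Let $W\subseteq \kk^{n+1}\setminus\{0\}$ be the cone defined by $P$ with its vertex removed. It is a smooth surface. Fix $p\in\PP^n$ and dehomogenize on an affine chart containing $p$, so that $f$ becomes a map from this chart to $\kk^{n+1}$. Since $d\ge 1$, the linear map
$$(S_d)^{n+1}\to \kk^{n+1}\times \Hom(T_p\PP^n,\kk^{n+1}),\qquad f\mapsto (f(p),df_p),$$
is surjective.

Call $f$ \emph{bad at $p$} if $f(p)=0$, or if $f(p)\in W$ and the map
$$T_p\PP^n\to \kk^{n+1}/T_{f(p)}W$$
induced by $df_p$ is not surjective. The first condition has codimension $n+1$. In the second, the condition $f(p)\in W$ has codimension $n-1$. The non-surjective maps from a space of dimension $n$ to one of dimension $n-1$ have codimension $2$. So the sequences that are bad at $p$ form a set of codimension at least $n+1$. As $p$ varies in a space of dimension $n$, a general $f$ is bad at no point.

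For such $f$, the forms have no common zero, and the Jacobian criterion shows that $C=\Proj S/P_f$ is smooth of dimension one. By Remark \ref{rem_integral} and Lemma \ref{lem_substitution}, we have $H^0_\m(S/P_f)=0$ and $H^1_\m(S/P_f)_0=0$. The first equality says that $P_f$ is saturated, so it is the full homogeneous ideal of $C$. The second says that $H^0(C,\cO_C)=\kk$, so $C$ is connected. Thus $C$ is integral and $P_f$ is prime.
\end{proof}

\subsection{Duality on multiple curves}
Let $X\subseteq\PP^n$ be a closed subscheme such that $C=X_{\mathrm{red}}$ is an integral curve, with generic point $\eta$. Embedded points are allowed. For a coherent sheaf $\cF$ on $X$, let $\ell(\cF)$ be the length of $\cF_\eta$. Then
$$\chi(\cF(s))=\ell(\cF)\deg(C)\,s+\chi(\cF).$$
The dualizing sheaf $\omega_X$ is characterized by functorial isomorphisms
\begin{equation}\label{eq_duality}
\Hom(\cF,\omega_X)\cong H^1(X,\cF)^\vee
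\end{equation}
for all coherent $\cF$; see \cite[Proposition III.7.5]{H}. We use two consequences.
\begin{enumerate}
\item No nonzero coherent subsheaf of $\omega_X$ has finite support.
\item For a closed subscheme $Y$ with $C\subseteq Y\subseteq X$, the sheaf $\omega_Y$ is the subsheaf of $\omega_X$ annihilated by the ideal of $Y$.
\end{enumerate}

\begin{lem}\label{lem_chi}
Let $Y$ be a closed subscheme without embedded points such that $C\subseteq Y\subseteq X$. Then $\ell(\omega_Y)=\ell(\cO_Y)$. Moreover, if $\cF$ is a coherent subsheaf of $\omega_Y(-j)$ with $\ell(\cF)=\ell(\cO_Y)$, then
$$\chi(\cF(s))+\chi(\cO_Y(j-s))\le 0\quad\text{for all } s\in\mathbb Z.$$
\end{lem}

\begin{proof}
The curve $Y$ is Cohen--Macaulay. By Serre duality \cite[Theorem III.7.6]{H}, we have $\chi(\omega_Y(s))=-\chi(\cO_Y(-s))$ for all $s$. Comparing leading coefficients gives $\ell(\omega_Y)=\ell(\cO_Y)$. It follows that $\omega_Y(-j)/\cF$ has finite support, so
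$$\chi(\cF(s))\le \chi(\omega_Y(s-j))=-\chi(\cO_Y(j-s)).\qedhere$$
\end{proof}

\section{Multiple structures on irreducible curves and their reductions}

We first build the double quintic and derive Theorem \ref{thm_example} from it. The last subsection, which does not depend on this construction, contains the proof of Theorem \ref{thm_bound}.

\subsection{A Cohen--Macaulay double structure on a rational quintic}
Let $n=4$, and let $P$ be the ideal of the closure of the image of
$$t\mapsto (1:t:t^2:t^4:t^5).$$
Since $t=x_1/x_0$ and $1/t=x_3/x_4$, this curve is isomorphic to $\PP^1$. It is not linearly normal, because the section $t^3$ is missing. We thicken it so that this section does not lift. The construction is an instance of the description of ribbons on $\PP^1$ by gluing along a derivation, due to Bayer and Eisenbud \cite{BE}. We work directly with the graded ring.

The degree of a Laurent polynomial in $t$ is its largest exponent, and $\deg 0=-\infty$. Let $\kk[t][\eps]$ be the ring of dual numbers over $\kk[t]$, so that $\eps^2=0$. Put
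$$u=t^{-1}+t^{-4},\qquad v=-t^{-2}+t^{-4}-4t^{-5}.$$
For $q\ge 0$ and $\alpha=g+\eps h$ with $g,h\in\kk[t]$, set
$$\bar\alpha=g,\qquad \delta_q(\alpha)=h-u\,g'-q\,v\,g\in\kk[t,t^{-1}],$$
where $g'=dg/dt$. The product rule gives
\begin{equation}\label{eq_leibniz}
\delta_{p+q}(\alpha\beta)=\bar\beta\,\delta_p(\alpha)+\bar\alpha\,\delta_q(\beta).
\end{equation}

\begin{defn}
For $q\ge 0$, let
$$B_q=\{\alpha\in\kk[t][\eps]\mid \deg\bar\alpha\le 5q \text{ and } \deg\delta_q(\alpha)\le 5q-7\}.$$
By \eqref{eq_leibniz}, we have $B_pB_q\subseteq B_{p+q}$. We denote by $B$ the graded ring $\bigoplus_{q\ge 0}B_q$.
\end{defn}

\begin{lem}\label{lem_pieces}
The graded pieces of $B$ are as follows.
\begin{enumerate}
\item $B_0=\kk$.
\item $B_1$ has the basis
\begin{gather*}
y_0=1,\qquad y_1=t,\qquad y_2=t^2+\eps,\\
y_3=t^4+\eps(3t^2+1),\qquad y_4=t^5+\eps(4t^3+t+1).
\end{gather*}
Moreover, $\delta_1(y_4)=0$.
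\item For $q\ge 2$, the map $\alpha\mapsto\bar\alpha$ gives an exact sequence
$$0\to \eps\,\kk[t]_{\le 5q-7}\to B_q\to \kk[t]_{\le 5q}\to 0.$$
In particular, $\dim_\kk B_q=10q-5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $g+\eps h\in B_0$, then $g$ is constant. So $h=\delta_0(g+\eps h)$ is a polynomial of degree at most $-7$, and hence is zero.

(2) For every $i\ge 0$,
\begin{equation}\label{eq_monomials}
u\,(t^i)'+v\,t^i=(i-1)t^{i-2}+t^{i-4}+(i-4)t^{i-5}.
\end{equation}
The coefficient of $t^{-1}$ on the right is $1$ for $i=3$ and is $0$ otherwise. Let $\deg g\le 5$. The condition $\deg\delta_1(g+\eps h)\le -2$ therefore says that the coefficient of $t^3$ in $g$ is zero and that $h$ is the polynomial part of $ug'+vg$. For $i=0,1,2,4,5$, the polynomial parts of \eqref{eq_monomials} are
$$0,\quad 0,\quad 1,\quad 3t^2+1,\quad 4t^3+t+1.$$
This gives the stated basis. For $i=5$ no negative power occurs in \eqref{eq_monomials}, so $\delta_1(y_4)=0$.

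(3) Given $g$ of degree at most $5q$, let $h$ be the polynomial part of $ug'+qvg$. Then $\deg\delta_q(g+\eps h)\le -1\le 5q-7$, which proves surjectivity. The kernel is as stated because $\delta_q(\eps h)=h$.
\end{proof}

\begin{lem}\label{lem_CM}
The elements $y_0,y_4\in B_1$ form a regular sequence on $B$, and the Hilbert series of $B/(y_0,y_4)$ is $1+3z+6z^2$.
\end{lem}

\begin{proof}
Multiplication by $y_0$ is the inclusion $B_q\subseteq B_{q+1}$ of subspaces of $\kk[t][\eps]$, so it is injective. Let $\alpha\in B_q$ satisfy $y_4\alpha\in y_0B_q$. This means that the element $y_4\alpha$ of $\kk[t][\eps]$ lies in $B_q$. If $q=0$, then $\alpha=0$. Assume that $q\ge 1$. From $\deg(t^5\bar\alpha)\le 5q$ we get $\deg\bar\alpha\le 5(q-1)$. By \eqref{eq_leibniz} and the equality $\delta_1(y_4)=0$,
$$\delta_q(y_4\alpha)=t^5\,\delta_{q-1}(\alpha).$$
Hence $\deg\delta_{q-1}(\alpha)\le 5(q-1)-7$, and so $\alpha\in y_0B_{q-1}$. Thus $y_0,y_4$ is a regular sequence.

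By Lemma \ref{lem_pieces}, the Hilbert function of $B$ is $1,5,15,25,35,\ldots$. Its second difference is $1,3,6,0,0,\ldots$.
\end{proof}

\begin{lem}\label{lem_quintic}
The ring $B$ is generated by $B_1$. Let $J$ be the kernel of the map $S\to B$ that sends $x_i$ to $y_i$. Then
\begin{enumerate}
\item $P^2\subseteq J\subseteq P$;
\item $S/J$ is Cohen--Macaulay of dimension $2$ and degree $10$, and $a_2(S/J)=0$;
\item $a_1(S/P)=1$ and $a_2(S/P)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem_CM}, $B$ is generated over $\kk[y_0,y_4]$ by elements of degree at most $2$. So it suffices to show that the products $y_iy_j$ span $B_2$. Every integer from $0$ to $10$ is a sum of two elements of $\{0,1,2,4,5\}$. Hence the images of these products span $\kk[t]_{\le 10}$. Furthermore,
\begin{align*}
y_0y_2-y_1^2&=\eps, & y_1y_4-y_2y_3&=\eps t,\\
y_0y_3-y_2^2&=\eps(t^2+1), & y_0y_4-y_1y_3&=\eps(t^3+1).
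\end{align*}
These four elements span $\eps\,\kk[t]_{\le 3}$ in every characteristic. By Lemma \ref{lem_pieces}(3), the products span $B_2$. Thus $B\cong S/J$.

A form $F$ lies in $P$ if and only if $F(y_0,\ldots,y_4)$ lies in $\eps\,\kk[t]$. As $\eps^2=0$, this proves (1).

By Lemma \ref{lem_CM}, $S/J$ is a free module over the polynomial ring $\kk[y_0,y_4]$ with ten generators, whose largest degree is $2$. This proves (2).

Finally, Lemma \ref{lem_pieces} shows that $S_q\to \kk[t]_{\le 5q}=H^0(\PP^1,\cO(5q))$ is surjective for $q\ge 2$ and is not surjective for $q=1$. Also, $H^1(\PP^1,\cO(5q))\neq 0$ exactly when $q\le -1$. Now (3) follows from \eqref{eq_sheaf}.
\end{proof}

\subsection{Smooth curves whose regularity drops under thickening}
By \eqref{eq_reg}, both $J$ and $P$ have regularity $3$. However, $a_1(S/P)$ exceeds $a_2(S/J)$ by one, and a substitution of degree $d$ multiplies this difference by $d$.

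\begin{proof}[Proof of Theorem \ref{thm_example}]
Let $J$ and $P$ be as in Lemma \ref{lem_quintic}. Choose a general sequence $f=(f_0,\ldots,f_4)$ of forms of degree $d$, and put $I=J_f$. By Lemma \ref{lem_smooth}, $P_f$ is the prime ideal of a smooth connected curve $C\subseteq \PP^4$. Since $P_f^2\subseteq I\subseteq P_f$, we have $\sqrt I=P_f$.

By Lemmas \ref{lem_substitution} and \ref{lem_quintic}, the module $H^i_\m(S/I)$ vanishes for $i\ne 2$, and $a_2(S/I)=5d-5$. Thus $S/I$ is Cohen--Macaulay and $\reg(I)=5d-2$. The degree of $S/I$ is $10d^3$ and that of $C$ is $5d^3$, so $I$ defines a double structure on $C$. The same two lemmas give
$$a_1(S/P_f)=6d-5,\qquad a_2(S/P_f)=4d-5,$$
and the other local cohomology modules of $S/P_f$ vanish. By \eqref{eq_reg},
$$\reg(\sqrt I)=\max\{6d-3,\ 4d-2\}=6d-3.\qedhere$$
\end{proof}

\subsection{A linear upper bound}
We return to arbitrary $n$. Let $X\subseteq\PP^n$ be a closed subscheme whose reduction $C$ is an integral curve with generic point $\eta$, and let $\cN$ be the nilradical of $\cO_X$. A section of $\cO_C(j)$ that does not lift to $X$ gives a nonzero class in $H^1(X,\cN(j))$. From such a class we obtain a generically Gorenstein subscheme $Z$ of $X$. We then compare $C$ with its residual curve in $Z$, in the manner of liaison theory \cite{PS}.

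\begin{lem}\label{lem_key}
Assume that $H^1(X,\cN(j))\neq 0$. Then there is a closed subscheme $Z$ with $C\subseteq Z\subseteq X$ such that
$$\chi(\cO_Z(s))+\chi(\cO_Z(j-s))\le 0\quad\text{for all } s\in\mathbb Z.$$
\end{lem}

\begin{proof}
By \eqref{eq_duality}, there is a nonzero homomorphism $\psi\colon\cN\to\omega_X(-j)$. Its kernel is an ideal sheaf of $\cO_X$ contained in $\cN$. Let $Z$ be the subscheme that it defines. The nilradical of $\cO_Z$ is $\cN'=\cN/\ker\psi$, and $\psi$ embeds it in $\omega_X(-j)$. So $\cN'$ is nonzero and has no nonzero coherent subsheaf of finite support. In particular, $\cN'_\eta$, which is the maximal ideal of the Artinian local ring $\cO_{Z,\eta}$, is nonzero.

Let $\cA\subseteq\cO_Z$ be the annihilator of $\cN'$, and let $Y\subseteq Z$ be the subscheme that it defines. The stalk $\cA_\eta$ is the socle of $\cO_{Z,\eta}$, so it is nonzero and is contained in $\cN'_\eta$. The image of $\cA$ in $\cO_C$ therefore vanishes at $\eta$, and it is zero because $C$ is integral. Hence $\cA\subseteq\cN'$ and $C\subseteq Y$.

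The sheaf $\cA$ is annihilated by $\cN'$, so $\psi$ embeds it in $\omega_C(-j)$. As $\ell(\omega_C)=1$ and $\cA_\eta\ne 0$, we get $\ell(\cA)=1$. Lemma \ref{lem_chi}, applied to $C$, gives
\begin{equation}\label{eq_first}
\chi(\cA(j-s))+\chi(\cO_C(s))\le 0.
\end{equation}

The sheaf $\cN'$ is a faithful $\cO_Y$-module. An ideal of $\cO_Y$ with finite support multiplies $\cN'$ into a subsheaf with finite support. So it annihilates $\cN'$, and hence it is zero. Thus $Y$ has no embedded points. The map $\psi$ embeds $\cN'$ in $\omega_Y(-j)$, and
$$\ell(\cN')=\ell(\cO_Z)-1=\ell(\cO_Z)-\ell(\cA)=\ell(\cO_Y).$$
Lemma \ref{lem_chi}, applied to $Y$, gives
\begin{equation}\label{eq_second}
\chi(\cN'(s))+\chi(\cO_Y(j-s))\le 0.
\end{equation}
Since $\cO_Z/\cN'=\cO_C$ and $\cO_Z/\cA=\cO_Y$, the sum of \eqref{eq_first} and \eqref{eq_second} is the required inequality.
\end{proof}

\begin{lem}\label{lem_ainv}
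Let $I$ be a homogeneous ideal such that $P=\sqrt I$ defines an irreducible curve. Then $a_2(S/P)\le a_2(S/I)$ and
$$a_1(S/P)\le\max\{a_1(S/I),\ 2a_2(S/I)+1\}.$$
\end{lem}

\begin{proof}
Let $X=\Proj S/I$, and let $C$ and $\cN$ be as above. Since $\dim X=1$, the functor $H^1(X,-)$ is right exact. By \eqref{eq_sheaf}, every closed subscheme $Z$ of $X$ satisfies
\begin{equation}\label{eq_vanishing}
H^1(Z,\cO_Z(q))=0\quad\text{for all } q>a_2(S/I).
\end{equation}
Taking $Z=C$ gives the first assertion.

Suppose that the second assertion fails, and put $j=a_1(S/P)$. Then $j>a_1(S/I)$ and $j\ge 2a_2(S/I)+2$. Also $j\ge 1$ by Remark \ref{rem_integral}. By \eqref{eq_sheaf}, the map $S_j\to H^0(X,\cO_X(j))$ is surjective, while $S_j\to H^0(C,\cO_C(j))$ is not. So the restriction map $H^0(X,\cO_X(j))\to H^0(C,\cO_C(j))$ is not surjective, and therefore $H^1(X,\cN(j))\ne 0$.

Let $Z$ be given by Lemma \ref{lem_key}, and let $s=\lfloor j/2\rfloor$. Both $s$ and $j-s$ are nonnegative and larger than $a_2(S/I)$. If $q$ is either of them, then \eqref{eq_vanishing} gives
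$$\chi(\cO_Z(q))=\dim_\kk H^0(Z,\cO_Z(q)).$$
This number is positive, since the $q$-th power of a linear form outside $P$ is a nonzero section. This contradicts Lemma \ref{lem_key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
Let $r=\reg(I)$ and $P=\sqrt I$. By \eqref{eq_reg}, we have $a_1(S/I)\le r-2$ and $a_2(S/I)\le r-3$. Lemma \ref{lem_ainv} then gives
$$a_1(S/P)+2\le\max\{r,\ 2r-3\},\qquad a_2(S/P)+3\le r.$$
All other local cohomology modules of $S/P$ vanish, so $\reg(P)\le\max\{r,2r-3\}$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item By Theorem \ref{thm_bound}, the inequality $\reg(\sqrt I)\le\reg(I)$ holds on irreducible curves when $\reg(I)\le 3$. By Theorem \ref{thm_example} with $d=2$, it fails for a smooth curve of degree $40$ and regularity $9$ that carries a double structure of regularity $8$.
\item Let $c$ be the least constant such that $\reg(\sqrt I)\le c\reg(I)$ for all ideals supported on irreducible curves. The two theorems give $6/5\le c\le 2$. We do not know the exact value. The bound on $a_1(S/P)$ in Lemma \ref{lem_ainv} is attained by the double quintic of Lemma \ref{lem_quintic}.
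\item A linear embedding does not change the regularity, so Question \ref{ques} has a negative answer in $\PP^n$ for every $n\ge 4$. We have not decided the case $n=3$. By Lemmas \ref{lem_substitution} and \ref{lem_smooth}, a counterexample there would follow from any saturated ideal $J$, supported on a smooth connected space curve, with $a_1(S/\sqrt J)>\max\{a_1(S/J),a_2(S/J)\}$.
\end{enumerate}
\end{rem}

\end{document}
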